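\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
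\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\textbf{Hecke Symmetries and the\\[0.7ex] Paramodular Maaß Space}\par}
\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\vspace{0.8cm}
\end{center}

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Heim and Krieg that a
paramodular form of degree $2$ lies in the Maaß space as soon as it satisfies the
Hecke symmetry at almost all primes. Reading the symmetry as a relation between
lattices, we deduce that the full Hecke algebra preserves the Maaß space and that
this space contains the Siegel-Eisenstein series. The level need not be squarefree.
\end{abstract}

\section{Introduction}

The Maaß space is defined by linear relations among Fourier coefficients. For the
Siegel modular group Heim \cite{H1} found that these relations express a symmetry:
an elliptic Hecke operator has the same effect in either of the two diagonal
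variables. This idea has been applied to
\begin{itemize}
 \item orthogonal groups by Heim and Murase \cite{HM},
 \item Hecke invariance in level $1$ by Gallenkämper, Heim and Krieg \cite{GHK},
 \item congruence subgroups of Hecke type by Heim \cite{H2},
 \item orthogonal Eisenstein series by Krieg, Römer and Schaps \cite{KRS}.
\end{itemize}
For the paramodular group of level $N$, Heim and Krieg \cite[Theorem 1]{HK} proved
that the symmetry at almost all primes suffices (for $N=1$ see the survey
\cite{FPRS}). They solve the local recursions, subtract a Gritsenko lift \cite{G} and
appeal to an analog of a vanishing lemma in \cite{BBK}. For squarefree $N$ they
derive the Hecke invariance of the Maaß space \cite[Theorem 3]{HK} by means of the
generators found in \cite{GK}, lists of right cosets and commutation relations in a
parabolic Hecke algebra. An eigenvalue estimate then places the Eisenstein series in
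the Maaß space \cite[Theorem 4]{HK}. The later paper \cite{KRS} follows the same plan,
with one exceptional prime and a theorem on maximal discrete groups in place of the
vanishing lemma.

We give simpler proofs of these three theorems, each for arbitrary $N$. The main
observation is that sufficiently many Hecke symmetries force a function to be
invariant under the exchange of the diagonal variables. Applied to $f$ and to its
images under the elliptic Hecke operators, this yields all the missing symmetries in
one line, namely \eqref{flip}. No lift has to be constructed. The two applications
require neither generators nor coset lists for the paramodular Hecke algebra, and
they are independent of each other. Our tools are classical Hecke theory for
$SL_2(\Z)$ and elementary divisors. The one vanishing statement we need concerns
elliptic modular forms and is proved in full.

\section{The Maaß space}

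Let $\HH_2$ be the Siegel half-space, with points $Z=\sm{\tau}{z}{z}{\tau'}$, and put
$e(x)=e^{2\pi ix}$. Fix $k,N\in\N$. (In weight $k\leq 0$ all modular forms are
constant and there is nothing to prove.) We write
\[
 f|M(Z):=\det(CZ+D)^{-k}f\bigl((AZ+B)(CZ+D)^{-1}\bigr),\qquad
 M=\sm ABCD\in\Sp_2(\R).
\]
The \textit{paramodular group} $\Sigma_N$ is the stabilizer in $\Sp_2(\Q)$ of the
lattice of row vectors
\[
 \Lambda:=\Z\times N\Z\times\Z\times\Z,
\]
and $\Mcal_k(\Sigma_N)$ is the space of holomorphic $\Sigma_N$-invariant functions on
$\HH_2$. These have expansions
\[
 f(Z)=\sum_{n,m\geq 0}\ \sum_{r^2\leq 4nmN}\alpha(n,r,m)\,e(n\tau+rz+mN\tau')
\]
over integers $n,r,m$. We set $\alpha=0$ on all other triples. The \textit{Maaß space}
$\Mcal_k^*(\Sigma_N)$ is defined by
\begin{equation}\label{maass}
 \alpha(n,r,m)=\sum_{\delta\mid\gcd(n,r,m)}\delta^{k-1}\alpha(nm/\delta^2,r/\delta,1)
\end{equation}
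for all integral $(n,r,m)\neq(0,0,0)$ with $n,m\geq 0$. Both sides vanish if
$r^2>4nmN$.

We embed $GL_2(\R)\times GL_2(\R)$ into $GL_4(\R)$ by
\[
 \begin{pmatrix}a&b\\c&d\end{pmatrix}\times
 \begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}:=
 \begin{pmatrix}a&0&b&0\\0&a'&0&b'/N\\c&0&d&0\\0&c'N&0&d'\end{pmatrix}.
\]
Then $\Gamma\times\Gamma\subset\Sigma_N$, where $\Gamma=SL_2(\Z)$. In the coordinates
$\tau$, $z$ and $\omega:=N\tau'$, a matrix $M=\sm abcd\in SL_2(\R)$ acts by
\begin{equation}\label{action}
 F|(M\times I)(\tau,z,\omega)=(c\tau+d)^{-k}
 F\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d},\omega-\frac{cNz^2}{c\tau+d}\Bigr),
\end{equation}
and $I\times M$ acts by the same formula with the roles of $\tau$ and $\omega$
exchanged.

Let $\Tcal_\ell$ be the element of the Hecke algebra of $\Gamma$ given by the matrices
$U/\sqrt\ell$ with $U\in\Z^{2\times2}$, $\det U=\ell$, and let
$\Dcal_d=\Gamma\diag(d,1/d)\Gamma$. We use the following classical facts
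(cf.\ \cite[Chapter 3]{Sh}). The algebra is commutative, $\Tcal_\ell$ is a polynomial in
the $\Tcal_p$ for the primes $p\mid\ell$, and $\Dcal_d\Dcal_{d'}=\Dcal_{dd'}$ for coprime
$d,d'$. For a prime $q$ there are $q^2+q$ right cosets in $\Dcal_q$.

\begin{lemma}\label{elliptic}
Let $t\geq 2$ and let $h(\tau)=\sum_{m\geq0} c(m)e(m\tau)$ be a modular form of weight
$w>0$ for $\Gamma$. If $c(m)=0$ for all $m\equiv1\bmod t$, then $h=0$.
\end{lemma}

\begin{proof}
We may assume $w\geq4$, as there are no non-zero forms otherwise. The hypothesis says
\[
 \sum_{j\bmod t}e(-j/t)\;h|_w\sm{1}{j/t}{0}{1}=0 .
\]
Each term is invariant under the principal congruence subgroup $\Gamma(t^2)$. We
average the equation over $\Gamma(t^2)\backslash\Gamma$. If $j/t$ has exact
denominator $d$, then $\sm{1}{j/t}{0}{1}\in\Dcal_d$ by the elementary divisor theorem.
So the average of $h|_w\sm{1}{j/t}{0}{1}$ is $h|\Scal_d$, where $\Scal_d$ is the Hecke
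operator $\Dcal_d$ divided by its number of right cosets. The primitive $d$-th roots
of unity add up to $\mu(d)$, hence
\[
 0=\sum_{d\mid t}\mu(d)\,h|\Scal_d=h\Big|\prod_{q\mid t,\ q\text{ prime}}(1-\Scal_q).
\]
It remains to show that a form $g$ of weight $w$ with $g=g|\Scal_q$ vanishes. The
cosets in $\Dcal_q$ have upper triangular representatives with positive diagonal, one
of which is $\diag(q,1/q)$. Thus $\Scal_q$ multiplies the constant term by a factor
$\geq q^w/(q^2+q)>1$, and $g$ is a cusp form. Therefore
$\varphi(\tau)=(\im\tau)^{w/2}|g(\tau)|$ attains its maximum at some $\tau_0$. Since
$\varphi(\tau_0)$ is at most the mean of $\varphi(M\tau_0)$ over the representatives
$M$, the maximum is also attained at $q^2\tau_0$, hence at $q^{4}\tau_0$, and so on.
But $\varphi$ tends to $0$ along this sequence. So $g=0$.
\end{proof}

Let $\Acal_k\supset\Mcal_k(\Sigma_N)$ be the space of holomorphic functions on $\HH_2$
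which are invariant under $\Gamma\times\Gamma$ and whose Fourier expansion in $\tau$
and $\omega$ has the shape
\[
 F(\tau,z,\omega)=\sum_{n,m\geq0}F_{n,m}(z)\,e(n\tau+m\omega).
\]
An element $\Tcal=\sum_i\Gamma M_i$ of the elliptic Hecke algebra acts on $\Acal_k$ in
two ways,
\[
 F|\Tcal\up:=\sum_iF|(M_i\times I),\qquad F|\Tcal\down:=\sum_iF|(I\times M_i),
\]
and all these operators commute. By \eqref{action} the involution
$F^*(\tau,z,\omega):=F(\omega,z,\tau)$ of $\Acal_k$ satisfies
$(F|\Tcal\up)^*=F^*|\Tcal\down$. The \textit{Hecke symmetry} for $\ell\in\N$ is the
equation
\begin{equation}\tag{$R_\ell$}
 F|\Tcal_\ell\up=F|\Tcal_\ell\down .
\end{equation}
The representatives $U=\sm{\delta}{b}{0}{\ell/\delta}$, $\delta\mid\ell$,
$b\bmod\ell/\delta$, give the usual formulas
\begin{equation}\label{coeff}
\begin{split}
 (F|\Tcal_\ell\up)_{n,m}(\sqrt\ell\,z)
 &=\ell^{1-k/2}\sum_{\delta\mid\gcd(n,\ell)}\delta^{k-1}F_{n\ell/\delta^2,\,m}(\delta z),\\
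 (F|\Tcal_\ell\down)_{n,m}(\sqrt\ell\,z)
 &=\ell^{1-k/2}\sum_{\delta\mid\gcd(m,\ell)}\delta^{k-1}F_{n,\,m\ell/\delta^2}(\delta z).
\end{split}
\end{equation}
In particular, if $F$ satisfies $(R_m)$, the coefficients of index $(n,1)$ show that
\begin{equation}\label{first}
 F_{n,m}(z)=\sum_{\delta\mid\gcd(n,m)}\delta^{k-1}F_{nm/\delta^2,\,1}(\delta z)
 \qquad\text{for all }n\geq0 .
\end{equation}

\begin{lemma}\label{symmetric}
Let $t\geq2$. If $F\in\Acal_k$ satisfies $(R_\ell)$ for all $\ell\equiv1\bmod t$, then
$F^*=F$.
\end{lemma}

\begin{proof}
Otherwise let $H(\tau,\omega)z^\nu$ be the first non-zero term in the Taylor expansion
of $F-F^*$ at $z=0$. By \eqref{action},
$H=\sum_{n,m\geq0}c(n,m)e(n\tau+m\omega)$ is a modular form of weight $k+\nu$ for
$\Gamma$ in each variable. The right side of \eqref{first} is symmetric in $n$ and $m$,
so $c(n,m)=0$ whenever $n\equiv m\equiv1\bmod t$. Lemma \ref{elliptic} in the variable
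$\omega$ gives $c(n,m)=0$ for $n\equiv1\bmod t$ and all $m$. Lemma \ref{elliptic} in the
variable $\tau$ then gives $H=0$, a contradiction.
\end{proof}

We can now prove the characterization. The equivalence of (i) and (ii) is
\cite[Theorem 1]{HK}. Condition (iii) will be used in the next section.

\begin{theorem}\label{char}
For $N\in\N$ and $f\in\Mcal_k(\Sigma_N)$ the following conditions are equivalent.
\begin{enumerate}[(i)]
 \item $f\in\Mcal_k^*(\Sigma_N)$.
 \item $f$ satisfies $(R_p)$ for all primes $p$ outside a finite set $S$.
 \item There is a $t\geq2$ such that $f$ satisfies $(R_\ell)$ for all
       $\ell\equiv1\bmod t$.
 \item $f$ satisfies $(R_\ell)$ for all $\ell\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\;$\Rightarrow$\;(ii) By \eqref{coeff}, $(R_p)$ says that for all $n,m\geq0$ and
$r\in\Z$
\[
 \alpha(pn,r,m)-p^{k-1}\alpha(n,r/p,m/p)=\alpha(n,r,pm)-p^{k-1}\alpha(n/p,r/p,m).
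\]
This is trivial for $n=r=m=0$. Otherwise insert \eqref{maass}. On each side the
subtraction removes exactly the terms with $p\mid\delta$, so both sides equal
\[
 \sum_{\delta\mid\gcd(n,r,m),\ p\nmid\delta}\delta^{k-1}\alpha(pnm/\delta^2,r/\delta,1).
\]

\noindent
(ii)\;$\Rightarrow$\;(iii) As all the operators commute, the $\Tcal$ with
$f|\Tcal\up=f|\Tcal\down$ form a subalgebra. Hence $(R_\ell)$ holds for every $\ell$
coprime to $t=2\prod_{p\in S}p$.

\smallskip\noindent
(iii)\;$\Rightarrow$\;(iv) Let $n\in\N$. By commutativity $f|\Tcal_n\up\in\Acal_k$
inherits every relation $(R_\ell)$ which $f$ satisfies. Thus Lemma \ref{symmetric}
applies to both functions, and
\begin{equation}\label{flip}
 f|\Tcal_n\up=(f|\Tcal_n\up)^*=f^*|\Tcal_n\down=f|\Tcal_n\down .
\end{equation}

\noindent
(iv)\;$\Rightarrow$\;(i) For $m\geq1$ the coefficient of $e(rz)$ in \eqref{first} is
\eqref{maass}. The case $m=0$, $n\geq1$ follows, because $\alpha(n,r,0)=\alpha(0,r,n)$
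by Lemma \ref{symmetric} and the right side of \eqref{maass} is symmetric in $n$
and $m$.
\end{proof}

\begin{remarks}
a) The equivalence of (i) and (iv) goes back to \cite{H1} and \cite{HM}. The
cancellation in the first step appears in \cite[\S3.3]{HM}, and \eqref{first} is
obtained as in \cite{H2}. Taylor coefficients at $z=0$ are a standard tool from
\cite[\S3]{EZ}. In \cite{H1} they are applied to the Maaß space, together with
differential operators and multiplicity one. The step \eqref{flip} is modeled on
Gelfand's trick for proving commutativity.\\
b) Lemma \ref{elliptic} is of a well-known type. Compare \cite{AL} for the indices
coprime to $t$, and \cite[Theorem 1]{BBK} for Fourier-Jacobi coefficients of Siegel cusp
forms in arithmetic progressions.
\end{remarks}

\section{Hecke operators}

Equip the row space $\Q^4$ with the alternating form
$\langle x,y\rangle=x_1y_3-x_3y_1+x_2y_4-x_4y_2$. Let $G$ be the group of all
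$g\in GL_4(\Q)$ which multiply it by a factor $\lambda(g)>0$, and put
$f|g:=f|\lambda(g)^{-1/2}g$. The matrices $\lambda(g)^{-1/2}g$ make up the group
$\mathbb G$ of \cite{HK}. So the full Hecke algebra $\Hcal_N$ acts on
$\Mcal_k(\Sigma_N)$ by linear combinations of the operators
\[
 f|\Sigma_Ng\Sigma_N:=\sum_jf|g_j,\qquad
 \Sigma_Ng\Sigma_N=\bigsqcup_j\Sigma_Ng_j,\quad g\in G .
\]

By the elementary divisor theorem for alternating forms, a lattice $L\subset\Q^4$ of
rank $4$ has a basis $u_1,v_1,u_2,v_2$ with
\begin{equation}\label{frob}
 L=(\Z u_1+\Z v_1)\perp(\Z u_2+\Z v_2),\qquad
 \langle u_1,v_1\rangle=c,\quad\langle u_2,v_2\rangle=cn,
\end{equation}
where $c\in\Q_{>0}$ and $n\in\N$. These numbers are unique, since
$\langle L,L\rangle=c\Z$ and $L$ has covolume $c^2n$. We call $n$ the \textit{level} of
$L$. Its $p$-part depends only on $L_p=L\otimes\Z_p$. By \eqref{frob}, $G$ is
transitive on the lattices of any given level. The lattice $\Lambda$ has level $N$ and
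stabilizer $\Sigma_N$. Hence $f\in\Mcal_k(\Sigma_N)$ gives a well-defined map
\[
 f[\Lambda g]:=f|g\qquad(g\in G)
\]
on the lattices of level $N$, and $f[Lg]=f[L]|g$.

Given a lattice $K$ of level $N\ell$, let $K^-$ be the set of its sublattices, and $K^+$
the set of its superlattices, of index $\ell$ and level $N$. Put
\[
 \Delta_f(K):=\sum_{L\in K^-}f[L]-\sum_{L\in K^+}f[L].
\]
Choose any representatives $U_1,\dots,U_s$ of
$\Gamma\backslash\{U\in\Z^{2\times2};\ \det U=\ell\}$ and set
\[
 K_0:=\Lambda(I\times U_1),\qquad x_i:=U_i\times U_1\in G,\qquad
 y_i:=I\times\ell^{-1}U_iU_1\in G .
\]

\begin{lemma}\label{lattice}
\textup{a)} $K_0$ has level $N\ell$. The set $K_0^-$ consists of the $s$ lattices
$\Lambda x_i$, and $K_0^+$ consists of the $s$ lattices $\Lambda y_i$.\\
\textup{b)} A form $f\in\Mcal_k(\Sigma_N)$ satisfies $(R_\ell)$ if and only if
$\Delta_f(K)=0$ for one, and then for every, lattice $K$ of level $N\ell$.
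\end{lemma}

\begin{proof}
a) With respect to the basis $e_1,e_3,Ne_2,e_4$ of $\Lambda$, the map $M\times M'$ is
block diagonal with blocks $M$ and $M'$. Thus $K_0=P\perp Q$, where $P=\Z e_1+\Z e_3$ is
unimodular and $\langle Q,Q\rangle=N\ell\Z$. The $\Lambda x_i$ run once through the
lattices $P'\perp Q$ with $[P:P']=\ell$, and the $\Lambda y_i$ run once through the
lattices $P\perp Q'$ with $[Q':Q]=\ell$. All of them have level $N$.

Conversely, $L\in K_0^-$ has covolume $\ell^2N$, so $\langle L,L\rangle=\ell\Z$. Then
the form is also divisible by $\ell$ on $L+Q=P'\perp Q$. This gives $[P:P']\geq\ell$,
hence $L=P'\perp Q$. Finally $L\in K_0^+$ has covolume $N$, so
$\langle L,L\rangle=\Z$. Then the unimodular sublattice $P$ splits off, and
$L=P\perp Q'$.

b) Part a) yields
$\Delta_f(K_0)=(f|\Tcal_\ell\up-f|\Tcal_\ell\down)\,|\,(I\times U_1/\sqrt\ell)$.
Moreover $\Delta_f(K_0g)=\Delta_f(K_0)|g$ for all $g\in G$.
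\end{proof}

The relation $\Delta_f(K)=0$ compares lattices which differ only at the primes dividing
$\ell$. For suitable $\ell$ a given Hecke operator changes them only at other primes.
This leads to

\begin{theorem}\label{hecke}
For every $N\in\N$, each operator in $\Hcal_N$ maps $\Mcal_k^*(\Sigma_N)$ into itself.
\end{theorem}

\begin{proof}
Let $f\in\Mcal_k^*(\Sigma_N)$ and $h=f|\Sigma_Ng\Sigma_N=\sum_jf|g_j$. After scaling $g$
there is a $t\geq2$ with $t\Lambda\subset\Lambda g_j\subset\Lambda$ for all $j$. Let
$\ell\equiv1\bmod t$. As $\Gamma\to SL_2(\Z/t\Z)$ is surjective, we can choose all
$U_i\equiv I\bmod t$.

For a lattice $X$ which agrees with $\Lambda$ at the primes $p\mid t$, let $X^{(j)}$ be
the lattice which agrees with $\Lambda g_j$ at these primes and with $X$ at all others.
The map $X\mapsto X^{(j)}$ is a bijection onto the lattices which agree with
$\Lambda g_j$ at the primes $p\mid t$. It preserves inclusions and indices in both
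directions. It also preserves levels, because $\Lambda$ and $\Lambda g_j$ have the same
level. Since $\ell$ is coprime to $t$, it maps $K_0^\pm$ bijectively onto $K_j^\pm$,
where $K_j:=K_0^{(j)}$.

Let $x$ be one of the $x_i$ or $y_i$. For $p\mid t$ it preserves $\Lambda_p$ and acts
trivially on $\Lambda_p/t\Lambda_p$, so $(\Lambda g_jx)_p=(\Lambda g_j)_p$. For $p\nmid t$
we have $(\Lambda g_j)_p=\Lambda_p$, so $(\Lambda g_jx)_p=(\Lambda x)_p$. This means
$\Lambda g_jx=(\Lambda x)^{(j)}$. By Lemma \ref{lattice} and Theorem \ref{char}\,(iv),
\[
 \Delta_h(K_0)=\sum_j\sum_i\bigl(f[\Lambda g_jx_i]-f[\Lambda g_jy_i]\bigr)
 =\sum_j\Delta_f(K_j)=0 .
\]
Hence $h$ satisfies condition (iii) of Theorem \ref{char}.
\end{proof}

\begin{remarks}
a) The plan of deducing Hecke invariance from symmetries at other primes comes from
\cite{GHK} and \cite{HK}. Representatives subject to congruence conditions are also
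used in \cite[Corollary 2]{KRS}.\\
b) For a prime $\ell$ the two sums in $\Delta_f(K)$ are, up to normalization, the level
raising operators $\theta$ and $\theta'$ of Roberts and Schmidt \cite{RS1}. These
authors study them on local representations of Saito-Kurokawa type in \cite{RS2}.
\end{remarks}

\section{The Eisenstein series}

Let $\Sigma_{N,\infty}$ be the subgroup of $\Sigma_N$ given by $C=0$, that is, the
stabilizer of the plane $W_0=\Q e_3+\Q e_4$. For even $k\geq4$ the
\textit{Siegel-Eisenstein series} is
\[
 E_{k,N}:=\sum_{M:\,\Sigma_{N,\infty}\backslash\Sigma_N}1|M\ \in\Mcal_k(\Sigma_N).
\]
It converges absolutely and locally uniformly, as it does for the commensurable group
$\Sp_2(\Z)$ (cf.\ \cite{F}). We verify the Hecke symmetry term by term.

Let $L$ be a lattice and $W\subset\Q^4$ a totally isotropic plane. Denote by $d(L,W)$
the index of $\langle L\cap W,L\rangle$ in $\langle L,L\rangle$. Its $p$-part depends
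only on $L_p$ and $W$. We call the pair $(L,W)$ \textit{split} if $d(L,W)=1$.

\begin{lemma}\label{split}
The square of $d(L,W)$ divides the level of $L$. The group $G$ is transitive on the
split pairs of any given level.
\end{lemma}

\begin{proof}
Apply the elementary divisor theorem to the pairing of $L\cap W$ with $L/(L\cap W)$. We
get a basis $u_1,u_2,v_1,v_2$ of $L$ with $u_1,u_2\in W$,
$\langle u_1,v_2\rangle=\langle u_2,v_1\rangle=0$ and
$\langle u_i,v_i\rangle=d_i>0$, $d_2\in d_1\Z$. With $c,n$ as in \eqref{frob} we have
$d(L,W)=d_1/c$, and the covolume is $d_1d_2=c^2n$. This proves the first claim. If
$d_1=c$, adding an integral multiple of $u_1$ to $v_2$ makes $\langle v_1,v_2\rangle=0$.
Then the basis is of the form \eqref{frob} with $W=\Q u_1+\Q u_2$, which proves the
second.
\end{proof}

\begin{theorem}\label{eisenstein}
For every $N\in\N$ and every even $k\geq4$ one has $E_{k,N}\in\Mcal_k^*(\Sigma_N)$.
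\end{theorem}

\begin{proof}
The pair $(\Lambda,W_0)$ is split. Its stabilizer $\Sigma_{N,\infty}$ fixes the constant
function $1$, because $\det D=\pm1$ and $k$ is even. By Lemma \ref{split} the rule
$1[\Lambda g,W_0g]:=1|g$ defines a map on all split pairs of level $N$, and
\[
 E_{k,N}[L]=\sum_{W:\ (L,W)\text{ split}}1[L,W].
\]
Let $p\nmid N$ be a prime, $K$ a lattice of level $Np$ and $L\in K^\pm$. The numbers
$d(K,W)$ and $d(L,W)$ are prime to $p$ by Lemma \ref{split}. As $K$ and $L$ agree at all
other primes, these numbers are equal. Therefore
\[
 \Delta_{E_{k,N}}(K)=\sum_{W:\ (K,W)\text{ split}}
 \Bigl(\sum_{L\in K^-}1[L,W]-\sum_{L\in K^+}1[L,W]\Bigr).
\]
We claim that each bracket vanishes. By Lemma \ref{split} it suffices to treat the split
pair $(K_0,W_0)$, formed with $\ell=p$ and upper triangular
$U_i=\sm{*}{*}{0}{\delta_i}$. Then $x_i$ and $y_i$ preserve $W_0$, so the bracket equals
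$\sum_i(1|x_i-1|y_i)$ by Lemma \ref{lattice}. But
\[
 1|x_i=(\delta_i\delta_1/p)^{-k}=1|y_i .
\]
Thus $E_{k,N}$ satisfies $(R_p)$ for all $p\nmid N$, and Theorem \ref{char} applies.
\end{proof}

\begin{remarks}
a) For squarefree $N$, \cite[Theorem 4]{HK} also records that $E_{k,N}$ is invariant
under the maximal normal extension of $\Sigma_N$. As observed there, this is immediate
from the definition. The extension is generated by $\Sigma_N$ and block diagonal
matrices with $\det D=1$, which fix the function $1$ and normalize both $\Sigma_N$ and
$\Sigma_{N,\infty}$.\\
b) For Eisenstein series on orthogonal groups, Schaps \cite{S} obtains the local Maaß
relations, at the primes where the lattice is maximal, by computing the Fourier
coefficients. For an approach through theta lifts see Kiefer \cite{Ki}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AL} A.~O.~L. Atkin and J. Lehner.
Hecke operators on $\Gamma_0(m)$.
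\textit{Math. Ann.} 185 (1970), 134--160.

\bibitem{BBK} S. Böcherer, J.~H. Bruinier and W. Kohnen.
Non-vanishing of scalar products of Fourier-Jacobi coefficients of Siegel cusp forms.
\textit{Math. Ann.} 313 (1999), 1--13.

\bibitem{EZ} M. Eichler and D. Zagier.
\textit{The Theory of Jacobi Forms}. Birkhäuser, 1985.

\bibitem{FPRS} D.~W. Farmer, A. Pitale, N.~C. Ryan and R. Schmidt.
Characterizations of the Saito-Kurokawa lifting: a survey. arXiv:1306.0068.

\bibitem{F} E. Freitag.
\textit{Siegelsche Modulfunktionen}. Springer, 1983.

\bibitem{GHK} J. Gallenkämper, B. Heim and A. Krieg.
The Maaß space and Hecke operators.
\textit{Int. J. Math.} 27 (2016).

\bibitem{GK} J. Gallenkämper and A. Krieg.
The Hecke algebras for the orthogonal group $SO(2,3)$ and the paramodular group of
degree $2$. \textit{Int. J. Number Theory} 14 (2018).

\bibitem{G} V. Gritsenko.
Arithmetical lifting and its applications. In \textit{Number Theory (Paris, 1992--1993)},
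London Math. Soc. Lecture Note Ser. 215, 1995, 103--126.

\bibitem{H1} B. Heim.
On the Spezialschar of Maass. arXiv:0801.1804.

\bibitem{H2} B. Heim.
Maass Spezialschar of level $N$. arXiv:1610.06668.

\bibitem{HK} B. Heim and A. Krieg.
The Maaß space for paramodular groups.
\textit{Kyoto J. Math.} 60 (2020), 1191--1207.
Theorem numbers refer to arXiv:1711.06619, version of March 2018.

\bibitem{HM} B. Heim and A. Murase.
A characterization of the Maass space on $O(2,m+2)$ by symmetries. arXiv:1003.0573.

\bibitem{Ki} P. Kiefer.
Orthogonal Eisenstein series and theta lifts.
\textit{Int. J. Number Theory} 19 (2023).

\bibitem{KRS} A. Krieg, H. Römer and F. Schaps.
Eisenstein series for $O(2,n+2)$. arXiv:2308.10709.

\bibitem{RS1} B. Roberts and R. Schmidt.
On modular forms for the paramodular group. In \textit{Automorphic Forms and Zeta
Functions}, World Scientific, 2006.

\bibitem{RS2} B. Roberts and R. Schmidt.
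\textit{Local Newforms for $GSp(4)$}. Lecture Notes in Math. 1918, Springer, 2007.

\bibitem{S} F. Schaps.
Fourier coefficients of Eisenstein series for $O^+(2,n+2)$. arXiv:2212.09341.

\bibitem{Sh} G. Shimura.
\textit{Introduction to the Arithmetic Theory of Automorphic Functions}.
Princeton University Press, 1971.

\end{thebibliography}

\end{document}
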